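\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{FastKernel tables of optimal size with exact evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fits of parton distribution functions (PDFs) obtain their predictions from FastKernel (FK) tables,
which are built by interpolating both the cross section and the DGLAP evolution in $x$. We construct
FK tables from an explicit sequence of real Mellin moments instead. On these tables the evolution is
diagonal in the moment index and adds no discretization error. For PDFs that vanish like
$(1-x)^\beta$ and are analytic for $|\arg\ln(1/x)|<\theta$, we prove that an observable with $m$
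convolutions is reproduced to accuracy $\varepsilon$ with
$(1+o(1))\ln^{2m}(1/\varepsilon)/[(2m)!\,(\pi\theta\beta)^m]$ entries per flavor channel. We also prove
that this is optimal, including the constant: to leading order no linear format has fewer entries, and
no format of any kind needs fewer bits.
\end{abstract}

\section{Introduction}

Parton distribution functions (PDFs) are determined by comparing thousands of measurements with theory,
and the comparison is repeated for every candidate PDF. FastKernel (FK) tables~\cite{nnpdf,apfelgrid}
make this affordable by turning each prediction into a tensor contraction. The \texttt{pineline} of
Barontini \textit{et al.}~\cite{source,pineline} produces them by joining an interpolation
grid~\cite{pineappl} with an evolution kernel operator (EKO)~\cite{eko}.

Both ingredients rely on polynomial interpolation in the momentum fraction $x$. With $n$ nodes, a full
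table for $m$ convolutions has $n^m$ entries per channel, and recent applications use $m=3$ and
$n=50$~\cite{threeconv}. A dense EKO costs a further factor $n$ to apply, and each application adds an
interpolation error. Chebyshev grids~\cite{chili} and power-logarithm bases~\cite{haug} offer more
refined representations of the PDFs. To our knowledge, however, it has remained open how small a table
can be at a guaranteed accuracy.

We answer this question, as the tolerance tends to zero, for a class of PDFs that contains the usual
parametrizations. We define a format, called a \textit{moment table}, on which the evolution is exact,
and we prove that its size is minimal, both in entries and in bits. All results are analytic, and we
report no implementation.

Several ingredients are known. Cross sections were tabulated at complex moments along an inversion
contour in~\cite{kosower,sv}, and PDFs were evolved in Jacobi and Laguerre bases in~\cite{parisi,fp}.
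Our basis functions are the M\"untz--Legendre polynomials~\cite{bez}, whose transforms form the
Takenaka--Malmquist system. Root-exponential convergence from geometrically spaced nodes goes back to
Newman~\cite{newman}, and the gain from tapering their density is explained in~\cite{tnw}
(see~\cite{xue} for sectors). Nested nodes built from equidistributed sequences appear in~\cite{dkz},
and sparse index sets in~\cite{smolyak}. In one variable, widths and entropies of related analytic
classes are studied in~\cite{bh,wilderotter,sugihara}, and our lower bound uses the standard tool of
that subject, Blaschke products. What we add is an explicit nested sequence of moments that attains the
sharp rate at every length, also after evolution, and matching upper and lower bounds for tables with
any number of convolutions.

\section{Technical Overview of the Moment Tables}
\label{sec:tech}

Fix $1<c<2$, $\beta>0$, $\delta>0$, $0<\theta<\pi/2$, the number of flavors $d$ and the number of
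convolutions $m$. With $u=\ln(1/x)$ and $\varphi(u)=x^cf(x)$, the Mellin transform becomes a Laplace
transform,
\begin{equation}
  \tilde f(N)=\int_0^1x^{N-1}f(x)\,\dd x=\int_0^\infty e^{-su}\varphi(u)\,\dd u,\qquad s=N-c .
\end{equation}
We also fix $0<\delta_0<\min(\delta,c-1)$ and define the closed wedges
$W_\vartheta=\{s:|\arg(s+\delta_0)|\le\pi/2+\vartheta\}$. Three kinds of objects enter a prediction:
\begin{itemize}
  \item \textit{PDFs.} The class $\cA$ consists of the flavor vectors $f$ whose components $\varphi_a$
    are real for $u>0$, analytic for $|\arg u|<\theta$, and bounded there by
    \begin{equation}\label{eq:class}
      |\varphi_a(u)|\le|u|^\beta e^{-\delta\operatorname{Re}u}.
    \end{equation}
    Up to normalization, and for every $\theta$, it contains $x^{-\gamma}(1-x)^{\beta'}$ times any
    polynomial in $\sqrt x$ and $\ln x$, provided $\gamma<c-\delta$ and $\beta'\ge\beta$.
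  \item \textit{Kernels.} A kernel is a $d\times d$ matrix $E(N)$, real for real $N$ and analytic near
    $c+W_\theta$, with $\|E(c+s)\|\le C_0\ln^p(e+|s|)$ on $W_\theta$ for fixed $C_0\ge1$ and $p\ge0$.
    The convolution $E\otimes f$ has the transform $E(N)\tilde f(N)$.
  \item \textit{Observables.} An observable is a sum (or integral) over events $\nu$ with real weights,
    \begin{equation}\label{eq:obs}
      \sigma=\sum_\nu w_\nu\prod_{i=1}^m\bigl(E^{\nu,i}\otimes f^{(i)}\bigr)_{a_{\nu,i}}(x_{\nu,i}),
      \qquad\text{normalized by}\quad\sum_\nu|w_\nu|\prod_{i=1}^mx_{\nu,i}^{-c}\le1 .
    \end{equation}
    No smoothness of the weights is assumed, so cuts, counter-events and dynamical scales are allowed.
\end{itemize}
Below, $C$ denotes constants that depend only on the fixed parameters and may change from line to line.

The evolution operators of QCD are kernels in this sense. The splitting functions through
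NNLO~\cite{mvv} have the form $P=A\,[1/(1-x)]_++B\,\delta(1-x)+P_{\rm reg}(x)$, where $A$ is diagonal
and, for perturbative couplings, non-negative. The term $P_{\rm reg}$ is built from harmonic
polylogarithms and is analytic for $\operatorname{Re}u>0$. For $|\arg u|\le\theta$ it is at most
logarithmically singular at $u=0$, and it is bounded by $|e^u|$ times a power of $|u|$ at infinity.
Rotating the integration ray shows that its transform is analytic and bounded on $c+W_\theta$.

Thus $\tilde P(N)=-A\ln N+O(1)$ on the wedge, and the Hermitian part of $\tilde P$ is bounded above.
Gr\"onwall's inequality for $\dd E/\dd\ln\mu^2=\tilde PE$ then gives $\|E\|\le(\mu^2/\mu_0^2)^C$ for
$\mu\ge\mu_0$, which suffices on any bounded range of scales. The argument holds at every order at
which $P$ has this form. Matching conditions and massless DIS coefficient functions contain in addition
the terms $[\ln^k(1-x)/(1-x)]_+$. Their transforms are $O(\ln^{k+1}N)$, so they only raise $C_0$ and $p$.

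We now choose the moments. Let $v_0,v_1,\ldots=0,\frac12,\frac14,\frac34,\frac18,\ldots$ be the van der
Corput sequence, in which $v_\ell$ is the binary expansion of $\ell$ mirrored at the point. Put
\begin{equation}
  h=\sqrt{\pi\theta/\beta},\qquad\kappa=\sqrt{2\pi\theta\beta}.
\end{equation}
For $\ell=0,1,2,\ldots$, layer $\ell$ consists of the numbers
\begin{equation}\label{eq:nodes}
  s=(2-c)\,e^{h(k+v_\ell)},\qquad k\in\mathbb{Z},\quad-\lceil\ln(\ell+1)/h\rceil\le k\le\ell .
\end{equation}
We list them layer by layer as $s_1,s_2,\ldots$ and set $N_j=c+s_j$. They are distinct because the
$v_\ell$ are, and $N_1=2$. The first $J$ layers hold $J^2/2+O(J\ln(J+1))$ nodes. In particular
$|\ln s_j|\le C\sqrt j$.

The basis functions $\psi_j(u)$ are defined by their Laplace transforms,
\begin{equation}\label{eq:basis}
  \int_0^\infty e^{-su}\psi_j(u)\,\dd u=\frac{B_{j-1}(s)}{s+s_j},\qquad
  B_n(s)=\prod_{k=1}^n\frac{s-s_k}{s+s_k}.
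\end{equation}
Partial fractions give
\begin{equation}\label{eq:r}
  \psi_j(u)=\sum_{k\le j}r_{jk}e^{-s_ku},\qquad
  r_{jk}=\frac{2s_k}{s_k+s_j}\prod_{i\le j,\;i\ne k}\frac{s_k+s_i}{s_k-s_i},
\end{equation}
and we set $r_{jk}=0$ for $k>j$. The transform \eqref{eq:basis} vanishes at $s_1,\ldots,s_{j-1}$, and
$r_{jj}B_{j-1}(s_j)=1$. Hence $\int_0^\infty\psi_j\psi_k\,\dd u=\delta_{jk}/(2s_j)$, and the expansion
coefficients of $\varphi$ are finite combinations of moments,
\begin{equation}\label{eq:coef}
  b_j[f]=2s_j\int_0^\infty\varphi\,\psi_j\,\dd u=2s_j\sum_{k\le j}r_{jk}\tilde f(N_k).
\end{equation}

For $m$ convolutions we keep only the multi-indices in
\begin{equation}
  \Lambda(R)=\{\bj\in\{1,2,\ldots\}^m:\|\bj\|\le R\},\qquad
  \|\bj\|:=\kappa\bigl(\sqrt{j_1}+\dots+\sqrt{j_m}\bigr).
\end{equation}
Events that share their kernels form a group, which we label by the scale $\mu$. A group may be a
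single event, so no interpolation in the scale is assumed. The table is produced by filling a grid,
converting it to moments, and evolving it:
\begin{align}
  G^\mu_{\ba\bj}&=\sum_{\nu\in\mu,\;\ba_\nu=\ba}w_\nu\prod_ix_{\nu,i}^{-c}\,\psi_{j_i}(u_{\nu,i}),
  \label{eq:fill}\\
  \tilde G^\mu_{\ba\bk}&=\sum_{\bj\in\Lambda(R)}G^\mu_{\ba\bj}\prod_i2s_{j_i}r_{j_ik_i},
  \label{eq:convert}\\
  \FK_{\ba'\bk}&=\sum_{\mu,\ba}\tilde G^\mu_{\ba\bk}\prod_iE^{\mu,i}_{a_ia'_i}(N_{k_i}).
  \label{eq:evolve}
\end{align}
Lowering an index never leaves $\Lambda(R)$, so only $\bk\in\Lambda(R)$ occurs. The prediction is
\begin{equation}\label{eq:pred}
  \sigma_R=\sum_{\ba}\sum_{\bk\in\Lambda(R)}\FK_{\ba\bk}\prod_i\tilde f^{(i)}_{a_i}(N_{k_i}).
\end{equation}
The evolution enters only through $d\times d$ ordinary differential equations at the real points $N_k$.
No Mellin inversion is performed.

We compare moment tables with two families of competitors. A \textit{linear format} with $M$ entries
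predicts $\sum_{r=1}^MT_r\,y_r$, where the $T_r$ are arbitrary real functions of the observable and the
$y_r$ are arbitrary real functions of $(f^{(1)},\ldots,f^{(m)})$. This covers all fixed grids in $x$ or
$N$ space. A \textit{general format} assigns a bit string to each observable, and computes the
prediction in any way from this string and the PDFs. This also covers adaptive grids, low-rank
compression and neural surrogates. A format has \textit{accuracy} $\varepsilon$ if its error is at most
$\varepsilon$ for all observables \eqref{eq:obs} and all $f^{(1)},\ldots,f^{(m)}\in\cA$.

\begin{theorem}\label{thm:main}
Let $L=\ln(1/\varepsilon)$ and
\begin{equation}
  M(\varepsilon)=\frac1{(2m)!}\left(\frac{d\,L^2}{\pi\theta\beta}\right)^m,\qquad
  S(\varepsilon)=\frac{L\,M(\varepsilon)}{(2m+1)\ln2}.
\end{equation}
The sizes below hold up to a factor $1+O(\ln L/L)$ as $\varepsilon\to0$.
\begin{itemize}
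  \item[(i)] \textup{Exactness.} For every $R$, multiplying a moment table by $E(N_{k_i})$ in its $i$-th
    flavor index gives exactly the table of the observable with kernels $E^{\nu,i}E$. This costs $O(d)$
    operations per entry. Every truncated expansion $\sum_{j\le n}b_j\psi_j$ carries the exact momentum
    fraction of each flavor.
  \item[(ii)] \textup{Accuracy.} For a suitable $R=L+O(\ln L)$, the moment table has $M(\varepsilon)$
    entries and accuracy $\varepsilon$. It can be stored in $S(\varepsilon)$ bits at this accuracy.
  \item[(iii)] \textup{Optimality.} Every linear format of accuracy $\varepsilon$ has at least
    $M(\varepsilon)$ entries. Every general format of accuracy $\varepsilon$ uses at least
    $S(\varepsilon)$ bits for some observable.
\end{itemize}
\end{theorem}

The first claim of (i) is read off from \eqref{eq:evolve}, since $\tilde G$ does not involve the
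kernels. It means that evolving in several steps, crossing thresholds or changing the scheme adds no
discretization error. For the last claim, the remainder of the expansion is orthogonal to
$\psi_1=e^{-s_1u}$, so its moment at $N_1=2$ vanishes. Parts (ii) and (iii) are proved in
section~\ref{sec:bench}.

Exact evolution forces the use of moments. This is a variant of the classical fact that
finite-dimensional translation-invariant spaces consist of exponential polynomials. Let $\mathcal D$ be
the space of scalar functions whose transform is analytic near $\operatorname{Re}N\ge c$ and is
$O(|N|^{-1-\beta}\ln^k|N|)$ in that half-plane for some $k$.

\begin{proposition}
Let $P$ be the leading-order non-singlet splitting function. Suppose that a finite vector $y$ of linear
functionals on $\mathcal D$ obeys $y[P\otimes f]=\Gamma\,y[f]$ for some matrix $\Gamma$. Then each
component of $y$ is a finite combination of values of $\tilde f$ and its derivatives.
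\end{proposition}

\begin{proof}
Let $q$ be the characteristic polynomial of $\Gamma$. By the Cayley--Hamilton theorem,
$y[q(P)\otimes g]=0$ for all $g\in\mathcal D$. The function $q(\tilde P(N))$ is analytic near the
half-plane and tends to infinity with $|N|$, so it has finitely many zeros there. If $\tilde f$ vanishes
at these zeros with at least their multiplicities, then $\tilde g=\tilde f/q(\tilde P)$ defines an
element of $\mathcal D$, and $y[f]=0$. A functional that vanishes on the common kernel of finitely many
functionals is a combination of them.
\end{proof}

\section{Benchmarking}
\label{sec:bench}

We benchmark the moment tables analytically: first against the exact prediction, then against all other
formats, and finally against polynomial grids. The first comparison rests on the following property of
the nodes \eqref{eq:nodes}.

\begin{lemma}\label{lem:nodes}
Let $\theta/2\le\vartheta\le\theta$, $|\zeta|\ge\delta_0$ and $|\arg\zeta|\le\pi/2-\vartheta$. For all
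$n\ge0$,
\begin{equation}
  |\zeta|^{-\beta}|B_n(\zeta)|\le(n+2)^C\exp\bigl(-(\vartheta/\theta)\,\kappa\sqrt n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $|\zeta|=(2-c)e^t$, so that $t\ge-C$. A node $s=(2-c)e^\tau$ contributes
\begin{equation}
  \left|\frac{\zeta-s}{\zeta+s}\right|^2
  =\frac{\cosh(t-\tau)-\cos\arg\zeta}{\cosh(t-\tau)+\cos\arg\zeta}\le e^{-2g(t-\tau)},\qquad
  g(y)=\operatorname{artanh}\frac{\sin\vartheta}{\cosh y}.
\end{equation}
The function $g$ is positive, decreases in $|y|$ and obeys $g(y)\le Ce^{-|y|}$. Its integral over
$\mathbb{R}$ is $\pi\vartheta$, because it vanishes at $\vartheta=0$ and has the $\vartheta$-derivative
$\int\cos\vartheta\cosh y\,\dd y/(\sinh^2y+\cos^2\vartheta)=\pi$.

The first $n$ nodes contain $J\ge\sqrt{2n}-C\ln(n+2)$ complete layers. Let $U$ be the sum of $g(t-\tau)$
over these layers, and put $\lambda=\beta h=\pi\theta/h=\kappa/\sqrt2$. It suffices to show
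\begin{equation}\label{eq:pot}
  \beta t+U\ge(\vartheta/\theta)\lambda J-C\ln(J+2).
\end{equation}
With $J_0=\max(0,\lceil t/h\rceil)$ we have $\beta t\ge\lambda J_0-C$, which settles the case $J_0\ge J$.

If $J_0<J$, keep in $U$ only the layers $J_0\le\ell<J$, and extend each of them to all
$k\in\mathbb{Z}$. In layer $\ell$ the added terms sum to at most $Ce^{t-h\ell}$ at large $k$, and to at
most $Ce^{-t}/(\ell+1)$ at negative $k$. Since $-C\le t\le hJ_0$, their total is at most $C\ln(J+2)$.

The range $J_0\le\ell<J$ splits into at most $2(1+\log_2J)$ dyadic blocks $i2^q\le\ell<(i+1)2^q$. In
such a block the last $q$ binary digits of $\ell$ take all values and the others are fixed. The points
$h(k+v_\ell)$ therefore form a full arithmetic progression with spacing $h2^{-q}$. Since $g$ is
unimodal, comparison with the integral shows that the sum over this progression is at least
$2^q\pi\vartheta/h-g(0)$. Adding the blocks gives
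$U\ge(\vartheta/\theta)\lambda(J-J_0)-C\ln(J+2)$, and \eqref{eq:pot} follows.
\end{proof}

\begin{lemma}\label{lem:coef}
For every kernel $E$ and every $f\in\cA$,
\begin{equation}
  |b_j[E\otimes f]|\le(j+1)^Ce^{-\kappa\sqrt j},\qquad\sup_{u\ge0}|\psi_j(u)|\le C\sqrt j ,
\end{equation}
and $\sum_jb_j[E\otimes f]\,\psi_j$ converges absolutely and uniformly to $x^c(E\otimes f)$.
\end{lemma}

\begin{proof}
Put $\eta=\theta/(2\sqrt j)$ and $\vartheta=\theta-\eta$. For
$s=-\delta_0+\rho e^{i\omega}\in W_\vartheta$, choose $|\alpha|<\theta$ with
$|\omega+\alpha|\le\pi/2-\eta/2$. Then
\begin{equation}
  \operatorname{Re}\bigl[(s+\delta)e^{i\alpha}\bigr]\ge\rho\sin(\eta/2)+(\delta-\delta_0)\cos\theta
  \ge\eta\,(1+|s|)/C .
\end{equation}
Rotating the Laplace integral to $\arg u=\alpha$ and using \eqref{eq:class} continues $\tilde f(c+s)$ to
$W_\vartheta$, with $|\tilde f(c+s)|\le C[\eta(1+|s|)]^{-1-\beta}$.

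We may therefore bend the inversion contour of $E\otimes f$ onto $\partial W_\vartheta$. There
$\operatorname{Re}s\le-\delta_0$, so Fubini's theorem and \eqref{eq:basis} give
\begin{equation}
  b_j[E\otimes f]=\frac1{\pi i}\int_{\partial W_\vartheta}E(c+s)\,\tilde f(c+s)\,
  B_{j-1}(\zeta)\,\frac{s_j}{\zeta+s_j}\,\dd s,\qquad\zeta=-s .
\end{equation}
Lemma~\ref{lem:nodes} applies to $\zeta$, and $(\vartheta/\theta)\sqrt{j-1}\ge\sqrt j-3/2$. Hence
\begin{equation}
  |b_j[E\otimes f]|\le(j+1)^Ce^{-\kappa\sqrt j}\int_{\partial W_\vartheta}
  \ln^p(e+|s|)\,\min\Bigl(1,\frac{s_j}{|s|}\Bigr)\frac{|\dd s|}{|s|}.
\end{equation}
The integral is $O(j^{(p+1)/2})$ because $\ln s_j\le C\sqrt j$. This proves the first bound.

For real $y$ each factor of $B_{j-1}(iy)$ has modulus one, so
$|B_{j-1}(iy)-1|\le\min(2,\,2\sum_{k<j}s_k/|y|)$. The Fourier transform of $\psi_j-e^{-s_ju}$ is thus
bounded by $2\min(e^{C\sqrt j},\,1/|y|,\,e^{C\sqrt j}/y^2)$. Its integral is $O(\sqrt j)$, which proves
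the second bound.

The series therefore converges absolutely and uniformly. If a function in $L^2(0,\infty)$ is orthogonal
to all $\psi_j$, its Laplace transform vanishes at all $s_j$. These accumulate in $[2-c,(2-c)e^h]$, so
the function is zero. The basis is thus complete, and the sum equals the continuous, square-integrable
function $x^c(E\otimes f)$.
\end{proof}

We also need to count indices. The region $\kappa\sum_i\sqrt{y_i}\le R$, $y_i\ge0$, has the volume
$V(R)=R^{2m}/[(2m)!\,(\pi\theta\beta)^m]$, by Dirichlet's integral. Comparing it with the unit cubes
$\prod_i[j_i-1,j_i]$ gives $V(R-m\kappa)\le|\Lambda(R)|\le V(R)$ for $R\ge m\kappa$. For
$R=L+O(\ln L)$ it follows that, up to a factor $1+O(\ln L/L)$,
\begin{equation}\label{eq:count}
  d^m|\Lambda(R)|=M(\varepsilon),\qquad
  d^m\!\!\sum_{\bj\in\Lambda(R)}\!(R-\|\bj\|)=d^m\!\int_0^R|\Lambda(r)|\,\dd r=S(\varepsilon)\ln2 .
\end{equation}

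\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Insert the series of Lemma~\ref{lem:coef} into each factor of \eqref{eq:obs}. By \eqref{eq:coef} and
\eqref{eq:fill}--\eqref{eq:pred}, the terms with $\bj\in\Lambda(R)$ add up to $\sigma_R$. The
normalization of the weights then gives, for $R\ge2$,
\begin{equation}
  |\sigma-\sigma_R|\le\sum_{\|\bj\|>R}e^{-\|\bj\|}\prod_i(j_i+1)^C
  \le\sum_{k\ge0}V(R+k+1)\,(R+k+1)^Ce^{-R-k}\le R^Ce^{-R}.
\end{equation}
This is at most $\varepsilon/2$ for $R=L+C_1\ln L$, with $C_1$ large and $\varepsilon$ small. The number
of entries follows from \eqref{eq:count}.

For storage we use the invertible triangular relation \eqref{eq:coef} to write
\begin{equation}
  \sigma_R=\sum_{\ba}\sum_{\bj\in\Lambda(R)}H_{\ba\bj}\prod_ib_{j_i}[f^{(i)}_{a_i}] .
\end{equation}
In these variables a kernel acts by the triangular matrix with blocks
$T_{jk}=b_j[E\otimes x^{-c}\psi_k]$, $k\le j$, and $H$ is the contraction of $G$ with $m$ such matrices,
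summed over $\mu$. Plancherel's theorem and $|\ln s_j|,|\ln s_k|\le C\sqrt j$ give
\begin{equation}
  \|T_{jk}\|\le\frac{s_j}{\pi}\int_{\mathbb{R}}\frac{C_0\ln^p(e+|y|)}{|iy+s_j|\,|iy+s_k|}\,\dd y
  \le(j+1)^C .
\end{equation}
All indices are $O(L^2)$, and $\sum_{\mu,\ba}|G^\mu_{\ba\bj}|\le L^C$ by Lemma~\ref{lem:coef}. Hence
$|H_{\ba\bj}|\le L^C$.

Round $H_{\ba\bj}$ to a multiple of $\varepsilon L^{-C_2}e^{\|\bj\|}$. By Lemma~\ref{lem:coef} with
$E=1$, this changes $\sigma_R$ by at most $\varepsilon/2$ if $C_2$ is large. The rounded entry fits into
a field of $(R-\|\bj\|)/\ln2+O(\ln L)$ bits, whose length does not depend on the observable. The total
follows from \eqref{eq:count}.
\end{proof}

To compare with other formats, we show that $\cA$ contains many functions that can be told apart.

\begin{lemma}\label{lem:lower}
For every $n\ge1$ there are points $u_1,\ldots,u_n\in(0,1]$ and functions $\varphi_1,\ldots,\varphi_n$,
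each allowed as a component of a PDF in $\cA$, such that $\varphi_i(u_k)=0$ for $k\ne i$ and
$|\varphi_i(u_i)|\ge e^{-\delta-\kappa\sqrt n}$.
\end{lemma}

\begin{proof}
For $v>0$ let
$\chi(u,v)=(u^{\pi/2\theta}-v^{\pi/2\theta})/(u^{\pi/2\theta}+v^{\pi/2\theta})$. It is analytic and
bounded by one for $|\arg u|<\theta$. Put $\tau_0=\kappa\sqrt n/\beta$, and let the $u_i$ maximize
$\prod_iu_i^\beta\prod_{i<k}|\chi(u_i,u_k)|$ on $[e^{-\tau_0},1]^n$ (weighted Fekete points). Then
\begin{equation}
  \varphi_i(u)=u^\beta e^{-\delta u}\prod_{k\ne i}\chi(u,u_k)
\end{equation}
obeys \eqref{eq:class} and has the required zeros.

The point $u_i$ maximizes $u^\beta\prod_{k\ne i}|\chi(u,u_k)|$ on $[e^{-\tau_0},1]$. The logarithm of
this maximum is at least the mean of the logarithm over $\tau=-\ln u\in[0,\tau_0]$. Since
\begin{equation}
  -\int_{\mathbb{R}}\ln|\chi(e^{-\tau},v)|\,\dd\tau
  =-\int_{\mathbb{R}}\ln\Bigl|\tanh\frac{\pi\tau}{4\theta}\Bigr|\,\dd\tau=\pi\theta,
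\end{equation}
the mean is at least $-\beta\tau_0/2-n\pi\theta/\tau_0=-\kappa\sqrt n$. Finally,
$e^{-\delta u_i}\ge e^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Collect the points and functions of Lemma~\ref{lem:lower} for all $n\le\lceil L^2/\kappa^2\rceil$. Let
$\Phi$ be the square matrix, of order $O(L^4)$, of the values of all these functions (columns) at all
these points (rows). For each $n$ it contains an $n\times n$ diagonal submatrix, so its $n$-th singular
value is at least $e^{-\delta-\kappa\sqrt n}$.

Let $K$ be the $m$-th Kronecker power of the direct sum of $d$ copies of $\Phi$. Its order is
$Q=O(L^{4m})$. Each row is an observable with a single event, unit kernels and weight $\prod_ix_i^c$.
Each column is an $m$-tuple of PDFs in $\cA$, and the entries are the exact predictions. Put
$R'=L-m\delta-\ln(3Q^{3/2})=L-O(\ln L)$. Singular values multiply under Kronecker products, so $K$ has
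$d^m|\Lambda(R')|$ singular values that obey
\begin{equation}\label{eq:sing}
  \varsigma_{\ba\bj}\ge e^{-m\delta-\|\bj\|}=3\varepsilon\,Q^{3/2}e^{R'-\|\bj\|},\qquad
  \bj\in\Lambda(R').
\end{equation}

A linear format with $M$ entries gives a matrix of rank at most $M$ that differs from $K$ by at most
$\varepsilon$ in each entry, and hence by at most $Q\varepsilon$ in spectral norm. At most $M$ singular
values of $K$ can then exceed $Q\varepsilon$. By \eqref{eq:sing}, $M\ge d^m|\Lambda(R')|$, and
\eqref{eq:count} gives the first claim.

For a general format, let $z_{\ba\bj}$ be orthonormal left singular vectors belonging to
\eqref{eq:sing}. Consider all $w=\sum\xi_{\ba\bj}z_{\ba\bj}$ in which each $\xi_{\ba\bj}\in[0,1/Q]$ is a
multiple of $3\varepsilon\sqrt Q/\varsigma_{\ba\bj}$. Since $\|w\|_1\le\sqrt Q\,\|w\|_2\le1$, each $w$
defines an observable \eqref{eq:obs}, with predictions $w^TK$. For two different $w$ the predictions
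differ by at least $3\varepsilon\sqrt Q$ in Euclidean norm, and so by at least $3\varepsilon$ for some
tuple of PDFs. The two observables therefore need different strings. By \eqref{eq:sing} there are at
least $\prod_{\ba,\bj}e^{R'-\|\bj\|}$ such $w$, and \eqref{eq:count} gives the second claim.
\end{proof}

Restricting to non-negative PDFs does not weaken these bounds. Each $\varphi_a$ is the difference of the
non-negative functions $(u^\beta e^{-\delta u}\pm\varphi_a)/2$, which obey \eqref{eq:class}, so the
restriction changes $\varepsilon$ by at most a factor $2^m$.

For the comparison with polynomial grids, take $xf(x)=\ln^\beta(1/x)$ with non-integer $\beta$. It lies
in $\cA$ for $\delta=c-1$ and every $\theta<\pi/2$. DeVore and Scherer~\cite{ds} (reviewed
in~\cite{huybrechs}) considered piecewise polynomials with free knots, free degrees and $n$ coefficients
in total. They proved that the best uniform error for $u^\beta$ on $[0,1]$ is
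$(\sqrt2-1)^{2\sqrt{\beta n}}$, up to powers of $n$.

Any piecewise Lagrange or Chebyshev interpolation of $xf$ in $\ln x$, even one tuned to this PDF, thus
needs $n\ge(1-o(1))L^2/[4\beta\ln^2(1+\sqrt2)]$. To leading order, the full table on such a grid is
larger than the moment table by at least the factor
\begin{equation}
  \frac{(2m)!}{2^m}\left(\frac{\pi\theta}{2\ln^2(1+\sqrt2)}\right)^m .
\end{equation}
As $\theta\to\pi/2$, this approaches about $3.2$ for DIS, $60$ for hadronic observables and $2900$ for
three convolutions.

\section{Conclusion and outlook}

Moment tables keep the defining feature of FK tables, that a prediction is a single contraction. Their
error is bounded a priori for arbitrary partonic weights, and their evolution is exact, with a cost per
scale that is proportional to the table size. To leading order in $\ln(1/\varepsilon)$, no format with
the same guarantee is smaller.

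The optimality is asymptotic and concerns the worst case. We have not optimized the $O(\ln L)$ terms,
which may matter at the tolerances of present fits. Restricted families of observables or PDFs may admit
smaller tables, for instance if all events stay away from $x=1$, or if the same PDF enters two
convolutions so that the table can be symmetrized.

An implementation would face three costs. First, each event updates all entries of its channel in
\eqref{eq:fill}, whereas local interpolation updates only a few. Second, the fit must supply $O(L^2)$
moments per flavor of each candidate PDF, although these are shared by all data points. Third, the
conversion \eqref{eq:convert} involves cancellations, which can be bounded as follows. The numbers
$\ln s_1,\ldots,\ln s_j$ are distinct points of an arithmetic progression with spacing
$\Delta\ge1/(C\sqrt j)$, so \eqref{eq:r} gives
\begin{equation}
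  \ln|r_{jk}|\le\ln2+2\sum_{i\ge1}\ln\coth\frac{i\Delta}2\le\ln2+\frac{\pi^2}{2\Delta}=O(L).
\end{equation}
A fixed multiple of the target number of digits is therefore enough as working precision. The natural
next step is to measure these costs in an existing tool chain such as that of~\cite{source,pineline}.

\end{document}
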